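\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fe}{\mathfrak{e}}
\newcommand{\emax}{\mathfrak{e}_{\mathrm{max}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dmu}{\,\mathrm{d}\mu^{*}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\Min}{\mathrm{Min}(\mathfrak{e})}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A Short Proof of the Semi-classical Bounds\\ for Lattice Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bach, de Siqueira Pedra, and Lakaev proved that a Schr\"odinger operator on $\mathbb{Z}^d$, $d\geq3$, with a Morse dispersion relation has at most a constant times the semi-classical number of bound states. We give a short, self-contained proof, in which the Cwikel--Lieb--Rozenblum bound is derived and not quoted. One linear inequality dominates the potential by half of the kinetic energy plus a low-momentum term, and Bessel's inequality then counts the bound states. We also recover the weighted bound for $d=1,2$, with a smaller weight, and the two-sided Weyl bounds at large coupling.
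\end{abstract}

\section{Introduction}

Let $d\geq3$ and $0\leq V\in L^{d/2}(\mathbb{R}^d)$. Cwikel \cite{Cw}, Lieb \cite{Li}, and Rozenblum \cite{Ro} showed that $-\Delta-V$ has at most $C(d)\int V^{d/2}$ negative eigenvalues. This CLR bound is a fixed multiple of the phase space volume of $\{p^2<V(x)\}$. Bach, de Siqueira Pedra, and Lakaev \cite{BPL} established the corresponding comparison on the lattice, for kinetic energies that need not be Markovian. The purpose of this note is to simplify the proof of their result.

We adopt their setting. Let $\Gamma=\mathbb{Z}^d$, let $\mu^*$ be the normalized Haar measure on $\Gamma^*=(\mathbb{R}/2\pi\mathbb{Z})^d$, and let $\varphi\mapsto\hat\varphi$ be the unitary map $\ell^2(\Gamma)\to L^2(\Gamma^*)$ determined by
\begin{equation}\label{fourier}
\varphi(x)\ =\ \int_{\Gamma^*}\mathrm{e}^{i\la p,x\ra}\,\hat\varphi(p)\dmu(p).
\end{equation}
An \textit{admissible dispersion} is a Morse function $\fe\in C^2(\Gamma^*,\mathbb{R})$ with minimum $0$. We write $\emax$ for its maximum, $\Min$ for its finite set of zeros, and $h$ for the operator $\hat\varphi\mapsto\fe\hat\varphi$. A \textit{potential} is a function $V:\Gamma\to[0,\infty)$ that tends to zero at infinity. The number of negative eigenvalues of $h-V$, with multiplicities, is
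\begin{equation}
N[\fe,V]\ \doteq\ \dim\cN,\qquad \cN\ \doteq\ \mathrm{Ran}\,\one[h-V<0].
\end{equation}
Its semi-classical counterpart, defined for every function $V\geq0$, is
\begin{equation}
N_{sc}[\fe,V]\ \doteq\ \sum_{x\in\Gamma}\nu\big(V(x)\big),\qquad \nu(t)\ \doteq\ \mu^*\{\fe<t\}.
\end{equation}
Since $\fe$ is quadratic near its zeros, there are constants $0<c_1,c_2<\infty$, depending only on $d$ and $\fe$, such that
\begin{equation}\label{volume}
c_1\min\{1,t^{d/2}\}\ \leq\ \nu(t)\ \leq\ c_2\,t^{d/2}\qquad(t\geq0).
\end{equation}
See Appendix~\ref{app}.

\subsection{Non-Asymptotic Semi-classical Bounds}

The main theorem is \cite[Theorem 1.1]{BPL}.

\begin{theorem}[Upper bound, $d\geq3$]\label{main}
For every admissible dispersion $\fe$ in dimension $d\geq3$ there is $C_{\ref{main}}(d,\fe)\in[1,\infty)$ such that every non-negative $V\in\ell^{d/2}(\Gamma)$ satisfies
\begin{equation}
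N[\fe,V]\ \leq\ C_{\ref{main}}(d,\fe)\,N_{sc}[\fe,V]\ <\ \infty .
\end{equation}
\end{theorem}

In \cite{BPL} the sites where $V$ is large are removed by a finite-rank argument, and the rest is handled by quoting Frank's CLR bound \cite[Theorem 3.2]{Fr}. The difficulty lies in that bound. The two shortest proofs of it that we know, for general kinetic energies, are the following.

Frank \cite{Fr} takes $n$ functions in $\cN$ that are orthonormal for the form of $h$. For their density $\rho$ he proves Rumin's inequality $\sum_x\rho(x)^{d/(d-2)}\leq Cn$ \cite{Ru1,Ru2}. This requires a pointwise lower bound on the high-energy part of $\rho$ and the integration of the resulting nonlinear expression over the energy. He then applies H\"older's inequality and solves for $n$. See also the version of Nam \cite{Na}, which uses Bessel's inequality.

Hundertmark, Kunstmann, Ried, and Vugalter \cite{HKRV} simplify Cwikel's method. They pass to the Birman--Schwinger operator and split $V^{1/2}h^{-1/2}$ into a bounded part and a Hilbert--Schmidt part. They control the first by a maximal Fourier multiplier estimate and conclude with Ky Fan's inequality.

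Our argument needs neither the density inequality and H\"older's inequality, nor the multiplier estimate and singular values. In operator language it reads as follows. The projections $P_t=\one[h\leq t]$ and $\chi_t=\one[4V>t]$ obey
\begin{equation*}
\chi_t\ \leq\ 2(1-P_t)+2P_t\chi_tP_t .
\end{equation*}
Integration over $t>0$ gives
\begin{equation}\label{operator}
h-V\ \geq\ \tfrac12(h-W),\qquad W\ \doteq\ \int_0^\infty P_t\chi_tP_t\dt .
\end{equation}
For $W$ in place of $V$, the crudest bound on the number of bound states, by the trace of $h^{-1/2}Wh^{-1/2}$, is already of semi-classical size. Section~\ref{sec2} carries this out directly, without the Birman--Schwinger principle.

The ingredients are borrowed. The identity $h=\int_0^\infty(1-P_t)\dt$ and the splitting by $P_t$ come from Rumin's method, and the use of $h$-orthonormal functions is Frank's. Letting the potential decide where momenta are cut goes back to Cwikel. The trace bound is that of Birman and Schwinger \cite{Bi,Sch}, and the removal of large sites is taken from \cite{BPL}. Our contribution is the shortcut \eqref{operator}: once Cwikel's cut is averaged over the energy, Rumin's identity disposes of the high momenta, and the proof stays linear throughout. Estimates similar to our intermediate Theorem~\ref{clr} were obtained by Cwikel's method in \cite{HHRV,HKRV}. We make no attempt to compete with the constants in \cite{Fr,HKRV}.

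The same counting argument works in low dimensions.

\begin{theorem}[Upper bound, $d<3$]\label{low}
For every admissible dispersion $\fe$ in dimension $d\in\{1,2\}$ there is $C_{\ref{low}}(d,\fe)<\infty$ such that every potential $V$ satisfies
\begin{equation}
N[\fe,V]\ \leq\ \#\Min+C_{\ref{low}}(d,\fe)\,N_{sc}\big[\fe,|x|^2V\big].
\end{equation}
\end{theorem}

Since $|x|^2\leq|x|^{d+5}$ on $\Gamma$, this contains \cite[Theorem 1.2]{BPL}, where the weight is $|x|^{d+5}$ and $\fe\in C^3$ is assumed. Imposing one linear condition for each zero of $\fe$ is an idea used in \cite{BPL}. Bargmann-type bounds with smaller weights are known for the Laplacian \cite{MV} and for dispersions with a single minimum \cite{KLA}.

\subsection{Asymptotic Semi-classical Bounds}

For a potential $V\neq0$, set $\cL_V[\alpha]\doteq\#\{x\,|\,V(x)\geq\alpha\}$ and
\begin{equation}\label{gplus}
g_+(V)\ \doteq\ \sup_{r>0}\,\limsup_{\ell\to\infty}\,\frac{2}{d\,r}\,\ln\frac{\cL_V[\mathrm{e}^{-\ell-r}]}{\cL_V[\mathrm{e}^{-\ell}]} .
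\end{equation}

\begin{theorem}[Asymptotic lower bound]\label{asym}
For every admissible dispersion $\fe$ in dimension $d\geq1$ there is $C_{\ref{asym}}(d,\fe)\in(0,1]$ such that every non-negative $V\in\ell^{d/2}(\Gamma)\setminus\{0\}$ satisfies
\begin{equation}
\liminf_{\lambda\to\infty}\frac{N[\fe,\lambda V]}{N_{sc}[\fe,\lambda V]}\ \geq\ \big(1-g_+(V)\big)\,C_{\ref{asym}}(d,\fe).
\end{equation}
\end{theorem}

Together with Theorems~\ref{main} and \ref{low}, applied to $\lambda V$, this gives the two-sided Weyl bounds of \cite[Section 1.2]{BPL}. We do not revisit the optimality results and counterexamples of that paper. The proofs, which use no result from the works cited above, are located as follows.

\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Theorem~\ref{main} & $\to$ & Sections~\ref{sec2} and \ref{sec3}\\ \hline
Theorem~\ref{low} & $\to$ & Section~\ref{sec5}\\ \hline
Theorem~\ref{asym} & $\to$ & Section~\ref{sec4}\\ \hline
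\end{tabular}
\end{center}

\section{Momentum Splitting and the CLR-Bound}\label{sec2}

As $\fe>0$ almost everywhere, $\la\varphi|h\psi\ra$ is a scalar product on $\ell^2(\Gamma)$. Every subspace of dimension at least $n$ therefore contains an \textit{$h$-orthonormal} family $\varphi_1,\dots,\varphi_n$. The functions $\fe^{1/2}\hat\varphi_j$ are then orthonormal in $L^2(\Gamma^*)$, so Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_{j=1}^n\bigg|\int_{\Gamma^*}k\,\hat\varphi_j\dmu\bigg|^2\ \leq\ \int_{\Gamma^*}\frac{|k|^2}{\fe}\dmu
\end{equation}
for every bounded measurable $k$. The right side may be infinite.

The following lemma is \eqref{operator}, written for quadratic forms. Recall that $P_t=\one[h\leq t]$.

\begin{lemma}[Momentum splitting]\label{split}
For every potential $V$ and every $\varphi\in\ell^2(\Gamma)$,
\begin{equation}
2\la\varphi|V\varphi\ra\ \leq\ \la\varphi|h\varphi\ra+\sum_{x\in\Gamma}\int_0^{4V(x)}|P_t\varphi(x)|^2\dt .
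\end{equation}
\end{lemma}

\noindent\textit{Proof:} Integrating $\frac12|\varphi(x)|^2\leq|(1-P_t)\varphi(x)|^2+|P_t\varphi(x)|^2$ over $0<t<4V(x)$, we get
\begin{equation*}
2V(x)|\varphi(x)|^2\ \leq\ \int_0^\infty|(1-P_t)\varphi(x)|^2\dt+\int_0^{4V(x)}|P_t\varphi(x)|^2\dt .
\end{equation*}
Sum over $x$. By Plancherel's theorem, the first term on the right sums to
$\int_{\Gamma^*}\int_0^\infty\one[\fe>t]\,|\hat\varphi|^2\dt\dmu=\la\varphi|h\varphi\ra$. \hfill$\square$

\begin{theorem}[CLR bound]\label{clr}
For every potential $V$,
\begin{equation}\label{clrbound}
N[\fe,V]\ \leq\ \sum_{x\in\Gamma}\min\big\{1,F(V(x))\big\},\qquad
F(v)\ \doteq\ \int_{\Gamma^*}\Big(\frac{4v}{\fe}-1\Big)_+\dmu .
\end{equation}
\end{theorem}

\noindent\textit{Proof:} Let $\Lambda\doteq\{x\,|\,F(V(x))>1\}$, which we may assume to be finite. Let $S$ be the space of functions in $\cN$ that vanish on $\Lambda$, so that $N[\fe,V]\leq\#\Lambda+\dim S$. Each $\varphi\in S$ obeys $\la\varphi|h\varphi\ra\leq\la\varphi|V\one_{\Gamma\setminus\Lambda}\,\varphi\ra$. Hence Lemma~\ref{split}, applied to $V\one_{\Gamma\setminus\Lambda}$, gives
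\begin{equation*}
\la\varphi|h\varphi\ra\ \leq\ \sum_{x\notin\Lambda}\int_0^{4V(x)}|P_t\varphi(x)|^2\dt .
\end{equation*}
Add these inequalities over an $h$-orthonormal family $\varphi_1,\dots,\varphi_n\in S$. By \eqref{fourier} and \eqref{bessel} with $k(p)=\mathrm{e}^{i\la p,x\ra}\one[\fe(p)\leq t]$,
\begin{equation*}
n\ \leq\ \sum_{x\notin\Lambda}\int_0^{4V(x)}\int_{\Gamma^*}\frac{\one[\fe\leq t]}{\fe}\dmu\dt\ =\ \sum_{x\notin\Lambda}F(V(x)).
\end{equation*}
The last sum thus bounds $\dim S$, and \eqref{clrbound} follows. \hfill$\square$

\section{Non-Asymptotic Semi-classical Bounds}\label{sec3}

\noindent\textbf{Proof of Theorem~\ref{main}:} Since $(r-1)_+=\int_1^\infty\one[r>s]\,\mathrm{d}s$, the upper bound in \eqref{volume} and $d\geq3$ give
\begin{equation*}
F(v)\ =\ \int_1^\infty\nu(4v/s)\,\mathrm{d}s\ \leq\ \frac{2^{d+1}c_2}{d-2}\,v^{d/2}\ \leq\ A\,v^{d/2},
\qquad A\ \doteq\ \max\Big\{1,\frac{2^{d+1}c_2}{d-2}\Big\}.
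\end{equation*}
By Theorem~\ref{clr} and \eqref{volume},
\begin{equation*}
N[\fe,V]\ \leq\ A\sum_{x\in\Gamma}\min\{1,V(x)^{d/2}\}\ \leq\ \frac{A}{c_1}\,N_{sc}[\fe,V]\ \leq\ \frac{Ac_2}{c_1}\sum_{x\in\Gamma}V(x)^{d/2}\ <\ \infty .
\end{equation*}
Finally, $A/c_1\geq1$ because $c_1\leq\nu(1)\leq1$. \hfill$\square$

\bigskip
The main theorem is now proved. For the asymptotics we also need the following lower bound, a slight sharpening of \cite[Theorem 1.4]{BPL}.

\begin{lemma}[Lower bound]\label{lower}
For $d\geq1$, every potential $V$ satisfies $N[\fe,V]\geq\cL_V[\emax]$.
\end{lemma}

\noindent\textit{Proof:} A Morse function on $\Gamma^*$ has finitely many maxima, so $\fe<\emax$ almost everywhere. Every $\varphi\neq0$ supported in $\{V\geq\emax\}$ therefore obeys $\la\varphi|h\varphi\ra<\emax\|\varphi\|^2\leq\la\varphi|V\varphi\ra$. The min-max principle yields the claim. \hfill$\square$

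\section{Asymptotics of $N[\fe,\lambda V]$ for large $\lambda$}\label{sec4}

As in \cite{BPL}, we compare $N_{sc}[\fe,\lambda V]$ with the number of sites where $\lambda V\geq\emax$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{asym}:} We may assume that $g_+(V)<1$. Fix $g\in(g_+(V),1)$, note that $g>0$, and set $q\doteq\mathrm{e}^{-2/d}$. The choice $r=2/d$ in \eqref{gplus} shows that $\cL_V[q\alpha]\leq\mathrm{e}^{g}\cL_V[\alpha]$ for all sufficiently small $\alpha>0$.

Take $\alpha\doteq\emax/\lambda$ with $\lambda$ large. By iteration, for each $k\geq0$ at most $\mathrm{e}^{g(k+1)}\cL_V[\alpha]$ sites satisfy $q^{k+1}\alpha\leq V(x)<q^k\alpha$. By \eqref{volume}, each of them contributes at most $B\mathrm{e}^{-k}$ to $N_{sc}[\fe,\lambda V]$, where $B\doteq c_2\emax^{d/2}$. A site with $V(x)\geq\alpha$ contributes at most $1$. Using $1-\mathrm{e}^{g-1}\geq(1-g)/2$ and Lemma~\ref{lower}, we obtain
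\begin{equation*}
N_{sc}[\fe,\lambda V]\ \leq\ \Big(1+\frac{B\,\mathrm{e}^{g}}{1-\mathrm{e}^{g-1}}\Big)\cL_V[\alpha]\ \leq\ \frac{1+6B}{1-g}\,N[\fe,\lambda V].
\end{equation*}
Let $\lambda\to\infty$ and then $g\searrow g_+(V)$. \hfill$\square$

\section{One and Two Dimensions}\label{sec5}

For $d\leq2$ the function $1/\fe$ is not integrable. We therefore apply \eqref{bessel} to functions $k$ that vanish at the zeros of $\fe$. Let $\gamma(p)$ be the distance in $\Gamma^*$ from $p$ to $\Min$. By Appendix~\ref{app}, $\fe\geq a\gamma^2$ for some $a>0$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{low}:} Partition $\Gamma^*$ into Borel sets $\Omega_\xi$, $\xi\in\Min$, such that $\xi$ is a nearest zero for every point of $\Omega_\xi$. For $x\in\Gamma$ define
\begin{equation*}
k_x(p)\ \doteq\ \mathrm{e}^{i\la p,x\ra}-\mathrm{e}^{i\la\xi,x\ra}\qquad(p\in\Omega_\xi).
\end{equation*}
Then $|k_x|\leq|x|\gamma$, and hence $|k_x|^2/\fe\leq|x|^2/a$ almost everywhere.

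Let $\Lambda\doteq\{x\,|\,|x|^2V(x)>a\}$. If $\Lambda$ is infinite, so is $N_{sc}[\fe,|x|^2V]$, and there is nothing to prove. Otherwise let $S$ consist of those $\varphi\in\cN$ that vanish on $\Lambda$ and satisfy $\int_{\Omega_\xi}\hat\varphi\dmu=0$ for all $\xi\in\Min$. Then $N[\fe,V]\leq\#\Min+\#\Lambda+\dim S$, and by \eqref{fourier} every $\varphi\in S$ obeys $\varphi(x)=\int k_x\hat\varphi\dmu$. For an $h$-orthonormal family $\varphi_1,\dots,\varphi_n\in S$, inequality \eqref{bessel} gives
\begin{equation*}
n\ \leq\ \sum_{x\notin\Lambda}V(x)\sum_{j=1}^n|\varphi_j(x)|^2\ \leq\ \sum_{x\notin\Lambda}\frac{|x|^2V(x)}{a}.
\end{equation*}
Consequently,
\begin{equation*}
N[\fe,V]\ \leq\ \#\Min+\sum_{x\in\Gamma}\min\big\{1,|x|^2V(x)/a\big\}.
\end{equation*}
For $d\leq2$ and $s\geq0$ we have $\min\{1,s\}\leq\min\{1,s^{d/2}\}\leq\nu(s)/c_1$. The theorem follows with $C_{\ref{low}}=\max\{1,1/a\}/c_1$. \hfill$\square$

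\appendix
\section{Appendix: Proof of \eqref{volume}}\label{app}

The zeros of $\fe$ are non-degenerate minima. They are thus isolated and, by compactness, finite in number. Let $\gamma(p)$ be the distance from $p$ to $\Min$. By Taylor's theorem, $\fe/\gamma^2$ lies between two positive constants in a punctured open neighborhood of each zero. On the remaining compact set it is continuous and positive. Hence
\begin{equation*}
a\,\gamma^2\ \leq\ \fe\ \leq\ b\,\gamma^2
\end{equation*}
for some $0<a\leq b<\infty$. The set $\{\fe<t\}$ therefore contains an open ball of radius $(t/b)^{1/2}$ and is covered by $\#\Min$ balls of radius $(t/a)^{1/2}$. A ball of radius $r$ in $\Gamma^*$ has measure comparable to $\min\{1,r^d\}$, which proves \eqref{volume}. \hfill$\square$

\end{document}
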